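# Run-Length Encoded Dictionary Matching by Sorting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bille, Gørtz, Puglisi and Tarnow showed that dictionary matching on run-length encoded strings can be solved in $O((\bar m+\bar n)\log\log m+\mathrm{occ})$ expected time and $O(\bar m)$ space. We give a short proof. For each window of the text, our algorithm performs two integer sorts, builds one ordinary suffix array, and sweeps one linked list. It needs no automaton, trie, predecessor structure or range-query structure. The same proof makes the bound deterministic and replaces $\log\log m$ by $\log\log\bar m$.

## 1. Introduction

A *run* of a string is a maximal block of equal letters. The *run-length encoding* lists the letter and length of each run. We are given the encodings of $k$ nonempty patterns, of total length $m$ and with $\bar m$ runs in total, and of a text $S$, of length $n$ and with $\bar n$ runs. *Dictionary matching* asks for all pairs (pattern, starting position of an occurrence in $S$). Their number is $\mathrm{occ}$.

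We use the word RAM, as in [3]. Letters are positive integers, and letters and lengths fit in a word. Space is counted in words and excludes the read-only input and the output stream. We read $\log\log x$ as $\max(1,\log\log x)$.

### Previous results

A single pattern can be matched in time linear in the number of runs plus the output size [2]. For uncompressed dictionaries, the Aho–Corasick automaton [1] with hashing takes $O(m+n+\mathrm{occ})$ expected time. To our knowledge, the best bounds for encoded dictionaries, and their only proofs, are those of Bille, Gørtz, Puglisi and Tarnow:

* [3, Theorem 1]: $O((\bar m+\bar n)\log\log m+\mathrm{occ})$ expected time and $O(\bar m)$ space. This is their main theorem.
* [3, Theorem 2]: $O((\bar m+\bar n)\log\log(m+\bar n)+\mathrm{occ})$ deterministic time and $O(\bar m+\bar n)$ space.

### What is new

We reduce the problem directly to sorting.

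**Theorem.** *Dictionary matching on run-length encoded strings can be solved deterministically in $O(\bar m+\bar n+\mathrm{occ})$ time and $O(\bar m)$ space, plus $2\lceil\bar n/\bar m\rceil$ calls to a routine that sorts $O(\bar m)$ integers. In particular, it can be solved deterministically in*

$$O((\bar m+\bar n)\log\log\bar m+\mathrm{occ})\ \text{ time and }\ O(\bar m)\ \text{ space.}$$

Since $\bar m\le m$, this implies both theorems of [3]. The main contribution is the short proof in Sections 2–5. It uses two standard facts, neither of which concerns compression or dictionaries.

**Fact A (suffix sorting [8]).** The suffixes of a string of length $M$ over $\{1,\dots,M\}$ can be sorted lexicographically in deterministic $O(M)$ time and space.

**Fact B (integer sorting [6]).** Any $M$ one-word integers can be sorted in deterministic $O(M\log\log M)$ time and $O(M)$ space.

Fact B is also used in [3]. For the expected-time bound of [3], a much easier sort suffices. The appendix proves Fact A and that easier sorting bound, so that this bound rests on nothing beyond radix sort and hashing.

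**Credit for ideas.** An occurrence can be described by a prefix condition at a run boundary together with a lower bound on the length of the preceding run. This view comes from indexes for run-length encoded texts, notably the SBC-tree of Eltabakh et al. [4], which combines a String B-tree with a three-sided range structure. Tamakoshi et al. [10] build suffix arrays at run boundaries in $O(\bar n\log\bar n)$ time. Overlapping windows, and sorting queries together with data, are folklore. Our observations are that one plain suffix sort resolves the prefix conditions of all patterns at once, and that the resulting ranges are nested, so a linked list can replace the range structure.

## 2. Occurrences in a window

In Sections 2–4 we search a string $W=c_1^{\ell_1}\cdots c_N^{\ell_N}$ with $N$ runs, which will be a window of the text. Let $e_i=\ell_1+\dots+\ell_i$, and let

$$W_i=c_i\,c_{i+1}^{\ell_{i+1}}\cdots c_N^{\ell_N}$$

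be the suffix of $W$ that starts at position $e_i$, the last letter of run $i$.

For a pattern $P=a_1^{x_1}\cdots a_r^{x_r}$ with $r$ runs, shorten the first run to one letter to obtain $P^-=a_1\,a_2^{x_2}\cdots a_r^{x_r}$. Define

$$I_P=\{\,i : P^-\text{ is a prefix of }W_i\,\}.$$

Call $(P,i)$ a **hit** if $i\in I_P$ and $\ell_i\ge x_1$.

**Lemma 1.**

*(a) An occurrence of $P$ starts in run $i$ of $W$ if and only if $(P,i)$ is a hit. For a hit with $r\ge2$, the only such starting position is $e_i-x_1+1$. For a hit with $r=1$, the starting positions are $e_i-\ell_i+1,\dots,e_i-x_1+1$.*

*(b) Any two sets $I_P$ and $I_Q$ are disjoint or nested.*

*Proof.* (a) If $r=1$, a hit means $c_i=a_1$ and $\ell_i\ge x_1$, and the claim is immediate. If $r\ge2$, then $a_1\ne a_2$, so the first run of an occurrence starting in run $i$ must end exactly at $e_i$. Such an occurrence exists precisely when $P^-$ occurs at $e_i$ and run $i$ has at least $x_1$ letters.

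(b) If $i\in I_P\cap I_Q$, then $P^-$ and $Q^-$ are both prefixes of $W_i$. So one of them, say $P^-$, is a prefix of the other. Then $I_Q\subseteq I_P$. ∎

It remains to list the hits. Section 3 handles the condition $i\in I_P$, and Section 4 handles $\ell_i\ge x_1$.

## 3. One suffix array finds all the sets $I_P$

**Lemma 2.** *With one sort of $O(N+\bar m)$ integers and $O(N+\bar m)$ further time and space, we can arrange $1,\dots,N$ in an order in which every $I_P$ is a (possibly empty) interval, and find all these intervals.*

*Proof.* Represent $W_i$ by its **key**, the integer string

$$K_i=c_i\ (c_{i+1}\,\ell_{i+1}\,c_{i+1})\cdots(c_N\,\ell_N\,c_N).$$

The parentheses are only for readability. Letters are written twice so that every $K_i$ is a suffix of $K_1$.

For each pattern $P$, define a string $Y$ and two non-integer symbols $\alpha<\beta$:

| | $Y$ | $\alpha$ | $\beta$ |
|---|---|---|---|
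| $r=1$ | empty | $a_1-\frac12$ | $a_1+\frac12$ |
| $r\ge2$ | $a_1\,(a_2\,x_2\,a_2)\cdots(a_{r-1}\,x_{r-1}\,a_{r-1})\,a_r$ | $x_r-\frac12$ | $\infty$ |

Call $Y\alpha$ and $Y\beta$ the **fences** of $P$. We claim that, in lexicographic order,

$$i\in I_P\iff Y\alpha<K_i<Y\beta. \tag{1}$$

Keys contain only integers. So the right side holds exactly when $K_i$ begins with $Yz$ for some integer $z$ with $\alpha<z<\beta$.

For $r=1$, this says $c_i=a_1$, as required. For $r\ge2$, it says that

* runs $i,\dots,i+r-1$ exist and have letters $a_1,\dots,a_r$;
* $\ell_{i+j-1}=x_j$ for all $1<j<r$; and
* $\ell_{i+r-1}\ge x_r$.

These are exactly the conditions for $P^-$ to be a prefix of $W_i$. Indeed, an inner run of $P^-$ has a different letter on each side and must match a whole run, while the last run need only match a prefix of a run. This proves (1).

Let $F_1,\dots,F_{2k}$ be all the fences, let $\#$ be a new smallest symbol, and form

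$$Z=K_1\,\#\,F_1\,\#\,F_2\,\#\cdots F_{2k}\,\#.$$

Then $|Z|\le3N+6\bar m$. Replace every symbol by its rank among the distinct symbols of $Z$. This takes one integer sort: double the finite numbers to clear the halves, and put $\#$ first and $\infty$ last. Now sort the suffixes of $Z$ by Fact A.

Every key and every fence starts at a known position of $Z$ and is followed there by $\#$. Hence the suffixes at these positions appear in the lexicographic order of the keys and fences, with equal fences in some arbitrary order.

Scan the sorted suffixes. Write down $i$ on meeting $K_i$, and at each fence record how many keys have been met. By (1), $I_P$ consists of the indices written between the two fences of $P$. ∎

*Example.* Let $W=a^3b^2a^1b^3a^2b^1$ and $P=a^2b^2$. The fences of $P$ and the keys beginning with $a$ are ordered as

$$K_5=a\,b\,1\,b\ <\ a\,b\,\tfrac32\ <\ K_1=a\,b\,2\,b\cdots\ <\ K_3=a\,b\,3\,b\cdots\ <\ a\,b\,\infty.$$

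So $I_P=\{1,3\}$. Since $\ell_1\ge2>\ell_3$, the only hit is $(P,1)$. It gives the occurrence at position 2.

## 4. One linked list finds all the hits

**Lemma 3.** *Suppose we are given integer heights $h_1,\dots,h_N$ and $k$ queries $(J,x)$. Each $x$ is an integer threshold, and the sets $J\subseteq\{1,\dots,N\}$ are intervals, any two of which are disjoint or nested. Then we can list, for every query, all $t\in J$ with $h_t\ge x$. This takes one sort of at most $N+k$ integers, $O(N+k)$ further time and space, and $O(1)$ time per listed item.*

*Proof.* Discard the queries with empty intervals.

*Step 1: find a peak of each interval*, meaning a position of maximum height in it. Maintain a partition of $\{1,\dots,N\}$ into contiguous blocks, initially singletons. In an array, at the left end of each block, store its right end and a peak.

Process the intervals by nondecreasing length, using counting sort. Every current block will be a singleton or an earlier interval. An earlier interval that meets the current interval $J$ is nested with $J$ and no longer than $J$, so it lies inside $J$. Thus $J$ is a union of consecutive blocks. Hop through these blocks from the left end of $J$, record the highest of their peaks as the peak of $J$, and merge them into one block.

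Merging $b$ blocks takes $O(b)$ time and reduces the number of blocks by $b-1$. So Step 1 takes $O(N+k)$ time.

*Step 2: sweep upward.* Put the positions $1,\dots,N$, in this order, in a doubly linked list. Sort the heights and thresholds together in increasing order, with thresholds first in case of ties. (Sort the numbers $2h_t+1$ and $2x$.) Process them in this order.

* At a height $h_t$, unlink position $t$ and mark it deleted.
* At a query $(J,x)$, do nothing if the peak of $J$ is deleted. Otherwise list the peak, then walk left and right from it along the list, listing positions until each walk leaves $J$.

When $(J,x)$ is processed, the list holds exactly the positions of height at least $x$. Those in $J$ are consecutive in the list, and if there are any, the peak is among them. So the query is answered correctly, in constant time plus constant time per listed position. ∎

To list the hits in $W$, arrange the runs as in Lemma 2 and let $h_t$ be the length of the $t$-th run in that order. Give each pattern $P$ the query consisting of its interval and the threshold $x_1$. By Lemma 1(b), Lemma 3 applies, and it lists exactly the hits.

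Since $k\le\bar m$, we list all hits in $W$ with two sorts of $O(N+\bar m)$ integers, $O(N+\bar m)$ further time and space, and $O(1)$ time per hit.

## 5. Proof of the theorem

For each $s=0,\bar m,2\bar m,\dots$ below $\bar n$, let the window $W$ consist of runs $s+1,\dots,\min(s+2\bar m,\bar n)$ of $S$. List its hits as above. For each hit $(P,i)$ with $i\le\bar m$, output the positions given by Lemma 1(a), shifted by the total length of the first $s$ runs of $S$. This shift is kept as a running sum. Ignore the other hits.

*Correctness.* Everything output is an occurrence in $S$. Conversely, each occurrence in $S$ starts in the first $\bar m$ runs of exactly one window. It meets at most $\bar m$ runs of $S$, so it lies inside that window. By Lemma 1(a), it is output exactly once.

*Time.* There are $\lceil\bar n/\bar m\rceil$ windows. Apart from its hits, each costs two sorts of $O(\bar m)$ integers and $O(\bar m)$ further time. The latter sums to $O(\bar m+\bar n)$, because $\bar m\lceil\bar n/\bar m\rceil\le\bar m+\bar n$.

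Distinct hits of one window yield distinct occurrences, and each run lies in at most two windows. So there are at most $2\,\mathrm{occ}$ hits, including the ignored ones. Listing them and writing the output takes $O(\mathrm{occ})$ time.

With Fact B, all the sorts together take $O((\bar m+\bar n)\log\log\bar m)$ time.

*Space.* Hits are handled as they are found and are never stored. All windows reuse the same $O(\bar m)$ words. ∎

## 6. Remarks

**Comparison with the earlier proof.** The table shows what replaces each part of [3].

| Task | In [3] | Here |
|---|---|---|
| Locating candidates | An automaton on runs, with grouped states, modified failure links and predecessor structures | Lemma 2 |
| Reporting | Compressed string sorting, a compact trie, and colored-ancestor, path-minimum and level-ancestor structures | Lemma 3 |
| One-run patterns | A separate dictionary | One row in the definition of the fences |
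| Determinism | A separate argument, with weaker time and space bounds | Nothing further |

The randomized algorithm of [3] has one feature, not part of its theorem, that ours lacks. It reports an occurrence as soon as it reads the run in which the occurrence ends. Ours also reads the text from left to right, but buffers up to $2\bar m$ runs.

**Other sorting routines.** Han and Thorup [7] sort $M$ integers in $O(M\sqrt{\log\log M})$ expected time and linear space. With their routine, the theorem gives $O((\bar m+\bar n)\sqrt{\log\log\bar m}+\mathrm{occ})$ expected time in $O(\bar m)$ space.

**Range maxima.** Lemma 3 also follows, even without nesting, from the usual recursion on constant-time range-maximum queries [5]. The direct proof avoids that data structure.

## Appendix: the standard tools from scratch

A reader who accepts Facts A and B can skip this appendix. Both arguments are known. We include them to show that [3, Theorem 1] needs no deep result.

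**Proof of Fact A** (Kärkkäinen, Sanders and Burkhardt [8]). Sort directly if $M\le12$. Otherwise pad the string $Z[0..M-1]$ with zeros, and call $i\in\{0,\dots,M+2\}$ a *sample* if $3\nmid i$. Radix sort the triples $Z[i..i+2]$ at the samples and replace them by their ranks, giving equal triples equal ranks. Write down the ranks for $i=1,4,7,\dots$, followed by those for $i=2,5,8,\dots$.

The new string has length at most $2M/3+2$. Each of its two parts ends with the rank of $000$, which occurs nowhere else. So sorting its suffixes recursively also sorts the suffixes of $Z$ at the samples $i<M$. Let $\rho(i)\ge1$ be their ranks, and put $\rho(i)=0$ for $i\ge M$.

Radix sort the remaining suffixes by the pairs $(Z[i],\rho(i+1))$, and merge the two sorted lists. To compare a non-sample $i$ with a sample $j$, choose $d\in\{1,2\}$ such that neither $i+d$ nor $j+d$ is divisible by 3. Compare the first $d$ symbols, and then $\rho(i+d)$ with $\rho(j+d)$. Time and space satisfy $T(M)\le T(2M/3+2)+O(M)$, so both are $O(M)$. ∎

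**Sorting $M$ items with $b$-bit values in $O(M\log 2b)$ expected time and $O(M)$ space** (the range reduction of Kirkpatrick and Reisch [9]). Assume $b$ is a power of two and at most the word length. If $b=1$, use two buckets. Otherwise split each value into a high and a low half, and group the items by high half using hashing. In each group, choose an item with the smallest low half as *leader*. Give each leader its high half as its new value, give every other item its low half, and sort recursively.

The leaders now give the order of the groups, and the non-leaders of each group appear in the correct relative order. Append the non-leaders to their leaders in one pass, and concatenate the groups. Each level takes $O(M)$ expected time.

For linear space, discard the groups before recursing. Each item pushes its unused half and a leader bit onto its own bit stack, which never exceeds $b+\log b$ bits. On return, restore the values and recompute the groups. The recursion is a single chain and needs no other storage. ∎

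**Deriving [3, Theorem 1] with this sort.** For each window, use hashing to rename the letters of the window and the patterns injectively into $\{1,\dots,3\bar m\}$. When computing hits, replace each $\ell_i$ by $\min(\ell_i,m+1)$, keeping the true lengths for the output positions. Neither change affects the hits, because pattern runs have length at most $m$.

All numbers to be sorted now have $O(\log m)$ bits, so each sort takes $O(\bar m\log\log m)$ expected time. Section 5 then gives $O((\bar m+\bar n)\log\log m+\mathrm{occ})$ expected time and $O(\bar m)$ space.
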